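# Sharp velocity averaging in $L^r_xL^p_v$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ and $v\cdot\nabla_xf$ belong to $L^r_xL^p_v$ on $\mathbb R^n\times\mathbb R^n$, $n\ge2$. For all $1\le r\le m\le p\le\infty$ we determine the optimal number of derivatives, measured in $L^m$, of the velocity averages of $f$. In particular, $L^{4/3}_xL^2_v$ and $L^1_xL^3_v$ give every order of regularity below $1/2$, in every dimension. This proves a conjecture of Arsénio and Masmoudi, in a larger range than predicted. We also strengthen their Besov-space averaging theorem.

## 1. Introduction

Throughout, $n\ge 2$ and
$$v\cdot\nabla_xf=g\quad\text{on }\mathbb R^n\times\mathbb R^n,\qquad \rho(x)=\int f(x,v)\phi(v)\,dv,$$
where $\phi$ has compact support. We write $\|\cdot\|_{r,p}$ for the norm of $L^r_xL^p_v$.

Let $(\Delta_k)_{k\ge0}$ be a standard Littlewood–Paley decomposition. Thus $\Delta_k=P_{2^k}$ for $k\geq1$, where $P_\lambda=\psi(D/\lambda)$ and $\psi$ is smooth, real, radial and supported in $\frac12\le|\xi|\le2$. As in [AM14],
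$$\|f\|_{B^{a,\alpha}_{r,p,q}}=\big\|\,2^{ka+j\alpha}\|\Delta^x_k\Delta^v_jf\|_{r,p}\big\|_{\ell^q_{k,j}} .$$

### Known results

If $f,g\in L^p_{x,v}$, then $\rho$ gains $\min(1/p,1/p')$ derivatives [GLPS, DLM, DP]. The case $r<p$ was first studied by Westdickenberg [We] and by Jabin and Vega [JV]. The best results I know of are the following.

* Arsénio and Masmoudi [AM14, Theorem 3.6] treat $f\in B^{a,\alpha}_{r,p,q}$ and $g\in B^{b,\beta}_{r,p,q}$. They measure the regularity of $\rho$ in $L^p$, and assume $n(\frac1r-\frac1p)<\frac2r-1$. Their Theorem 3.7 allows different exponents for $f$ and $g$.
* In [AM19] they prove $\rho\in H^{1/2}$ for $f,g\in L^r_xL^{r'}_v$ with $\frac{2n}{n+1}<r\le2$. For $f,g\in L^{4/3}_xL^2_v$ they prove $\rho\in W^{s,4/3}$ for $s<\frac n{4(n-1)}$. They predict that $f,g\in L^{2n/(n+1)}_xL^2_v$ gives $\rho\in W^{s,2n/(n+1)}$ for all $s<\frac12$. Their theorem gives this only for $n=2$.
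* Arsénio and Lerner [AL] and Jabin, Lin and Tadmor [JLT] obtain $H^{1/2}$ regularity under duality-type relations between the spaces of $f$ and $g$.

The introduction of [AL] records the following open question from [A, AM19]. For which $(r,p,m)$ does $f,g\in L^r_xL^p_v$ imply $\rho\in W^{s,m}$ for every $s<\frac12$?

### New results

Put
$$\nu=n\Big(\frac1r-\frac1m\Big),\qquad \sigma_*=\min\Big\{\frac12,\ \frac1m,\ \frac1{r'}+\frac1m-\frac1p\Big\}.$$

**Theorem 1.** *Let $1\le r\le m\le p\le\infty$, and set*
$$\theta_*=\min\Big\{1,\ \ \nu+\sigma_*,\ \ \frac{\nu+1/p'}{1/r+1/(2p')}\Big\},\qquad s_*=\theta_*-\nu .$$
*For every bounded, compactly supported $\phi$ and every $s<s_*$,*
$$\|\rho\|_{B^s_{m,1}}\lesssim\|f\|_{r,p}+\|g\|_{r,p}.\tag{1.1}$$
*If $0\ne\phi\in C_c^\infty$, then (1.1) fails for every $s>s_*$.*

For $m=r$ the exponent does not depend on the dimension:
$$s_*=\min\Big\{\frac12,\ \frac1r,\ \frac1{p'},\ \frac{2r}{r+2p'}\Big\}.$$
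For $p=2$ it equals $\frac12$ exactly when $\frac43\le r\le2$. This improves $\frac n{4(n-1)}$ to $\frac12$ and proves the prediction of [AM19]. The sharp exponent is $\frac25$ for $L^1_xL^2_v$, and $\frac12$ for $L^1_xL^3_v$.

The question quoted above has the following complete answer.

**Corollary 2.** *Let $r,p,m\in[1,\infty]$ be arbitrary and $0\neq\phi\in C_c^\infty$. Then (1.1) holds for every $s<\frac12$ if and only if*
$$r\le m\le2,\qquad \frac1r+\frac1p\le\frac12+\frac1m,\qquad \nu\le\frac12,\qquad \Big(\nu+\frac12\Big)\Big(\frac1r+\frac1{2p'}\Big)\le\nu+\frac1{p'} .$$
*For $m=r$ these conditions read $r\le2\le p$ and $\frac2r+\frac3p\le3$.*

The second theorem allows arbitrary regularity in $x$ and $v$, and usually attains the endpoint. Put
$$\sigma=\min\{\sigma_*,\,2/r'\},\qquad\kappa=\sigma+\nu .$$
Call $(r,m,p)$ *exceptional* if $m=r<p$ and $\sigma=1/p'$.

**Theorem 3.** *Let $1\le r\le m\le p\le\infty$, $1\le q\le\infty$, $b\ge a-1$, $\alpha>-\kappa$, $\beta\in\mathbb R$ and $0\neq\phi\in C_c^\infty$. Set*
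$$s=a-\nu+(1+b-a)\,\frac{\alpha+\kappa}{1+\alpha-\min\{\beta,1-\kappa\}} .$$
*Suppose that $(r,m,p)$ is not exceptional, and that $\beta\ne1-\kappa$ or $q=1$. Then*
$$\|\rho\|_{B^s_{m,q}}\lesssim\|f\|_{B^{a,\alpha}_{r,p,q}}+\|g\|_{B^{b,\beta}_{r,p,q}} .$$
*In the remaining cases the estimate holds with $s-\epsilon$ in place of $s$, for every $\epsilon>0$.*

*If $\alpha\ge0$ and $\sigma=\sigma_*$, then $s$ cannot be increased. The equality $\sigma=\sigma_*$ holds whenever $r\ge\frac43$ or $m=p$.*

For $m=p$ this gives the regularity of [AM14, Theorem 3.6] and removes the restriction $n(\frac1r-\frac1p)<\frac2r-1$. For $m<p$, applying [AM14] after lowering $p$ to $m$ gives at best $1/r'$ in place of $\sigma$. Our $\sigma$ is strictly larger whenever $r>1$ and $m<\min(p,r')$, and can be twice as large. Proposition 6 extends [AM14, Theorem 3.7] in the same way.

I do not settle the endpoint $s=s_*$ of Theorem 1 in general. I claim optimality in Theorem 3 only in the stated range.

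### Methods and credit

Theorem 3 combines the dispersive decomposition of [AM14], the X-ray duality of [JV], and a new $L^4_x$ estimate (Lemma 5). The proof of that estimate uses a slab-intersection argument in the style of Córdoba [C].

Theorem 1 needs a nonlinear decomposition. Along a characteristic, each component of $\{f>z\}$ has two ends, and $g$ must be large near both. The use of this fact is inspired by Wolff's two-ends condition [Wo]. Lemma 8(b) is a high–low argument in the spirit of [GSW, O]. The last counterexample is a version of the train tracks of Katz and Tao [KT].

We use the Riesz–Thorin theorem for mixed norms [BP] and standard real interpolation [BL]. We write $\bar r=1/r'$, $\bar m=1/m'$ and $\bar p=1/p'$. In the range of the theorems,
$$0\le\bar r\le\bar m\le\bar p\le1,\qquad\sigma_*=\min\{\tfrac12,\ 1-\bar m,\ \bar r+\bar p-\bar m\}\le\bar p .$$

## 2. A mixed-norm X-ray estimate

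Fix a ball $V\subset\mathbb R^n$, and let $\|\cdot\|_{r,p;V}$ be the norm of $L^r_x(\mathbb R^n;L^p_v(V))$. Define
$$T_\chi h(x,v)=\int\chi(t)\,h(x+tv)\,dt .$$
In this section $\chi\in C_c^\infty((0,\infty))$ and $\lambda\ge1$.

**Proposition 4.** *For $1\le r\le m\le p\le\infty$,*
$$\|T_\chi P_\lambda h\|_{r',p';V}\lesssim\lambda^{-\sigma}\|h\|_{m'},$$
*with an additional factor $\log(2+\lambda)$ in the exceptional case.*

The main point is the following.

**Lemma 5.** *Let $0\le\gamma\le1$, $\frac1{p_\gamma}=\frac12+\frac\gamma4$ and $\frac14\le\frac1c\le\frac{1+\gamma}4$. Then*
$$\|T_\chi P_\lambda h\|_{4,p_\gamma;V}\lesssim\lambda^{-1/2}\|h\|_c,$$
*with an additional factor $\log(2+\lambda)$ if $\gamma=0$.*

*Proof.* Let $Q$ be a unit cube and $Q^*$ a sufficiently large concentric ball. For $x\in Q$ and $v\in V$, the part of $h$ outside $Q^*$ contributes $O\big(\lambda^{-1}(|h|*\langle\cdot\rangle^{-n-1})(x)\big)$. Since $c\le4$, this is acceptable by Young's inequality. As $\ell^c\subset\ell^4$, we may therefore assume that $Q$ is centred at $0$, that $x\in Q$, and that $h$ is supported in $Q^*$. By Hölder's inequality we may also assume $\frac1c=\frac{1+\gamma}4$.

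**Step 1: a function on hyperplanes.** Let $H_x=T_\chi P_\lambda h(x,\cdot)$. This is a Schwartz function of $v\in\mathbb R^n$, and
$$\widehat{H_x}(\eta)=\int\chi(t)t^{-n}\psi\Big(\frac\eta{\lambda t}\Big)\hat h\Big(\frac\eta t\Big)e^{ix\cdot\eta/t}\,dt .$$
The function $v\cdot\nabla_vH_x$ has the same form, with $-(t\chi)'$ in place of $\chi$.

For $k\in C_c^\infty((0,\infty)^2)$, $\omega\in S^{n-1}$ and $z\in\mathbb R$, put
$$R_kh(\varrho,\omega,z)=\lambda^{n/2}\int k(\varrho,s)\,\hat h(\lambda s\omega)\,e^{i\lambda sz}\,ds .$$
Plancherel's theorem in $z$ and polar coordinates give
$$\|R_kh\|_{L^2(d\varrho\,d\omega\,dz)}^2\lesssim\lambda^{-1}\|h\|_2^2.\tag{2.1}$$
The substitution $t=\varrho/s$ gives $\lambda^{n/2}\widehat{H_x}(\lambda\varrho\omega)=R_{k_1}h(\varrho,\omega,x\cdot\omega)$, with $k_1$ independent of $\lambda$. Let $k_2$ be the corresponding kernel for $v\cdot\nabla_vH_x$, and let $k_3=sk_1$, $k_4=sk_2$. Set
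$$F(\omega,z)=\sum_{i\le2}\int|R_{k_i}h|^2d\varrho,\qquad\tilde F(\omega,z)=\sum_{i\le4}\int|R_{k_i}h|^2d\varrho,\qquad d\mu_x=F(\omega,x\cdot\omega)\,d\omega .$$
By the one-dimensional Sobolev inequality, every interval $J$ of length at least $1/\lambda$ satisfies
$$\sup_JF(\omega,\cdot)\lesssim\lambda\int_J\tilde F(\omega,z)\,dz.\tag{2.2}$$
For $E\subset S^{n-1}$, let $\Pi_E$ be the Fourier multiplier $1_E(\eta/|\eta|)$. It commutes with dilations, hence with $v\cdot\nabla_v$. Therefore
$$\|\Pi_EH_x\|_2^2+\|v\cdot\nabla_v\Pi_EH_x\|_2^2\lesssim\mu_x(E).\tag{2.3}$$

**Step 2: an inequality at fixed $x$.** Let $\mathcal D(\omega,\omega')=|\omega\wedge\omega'|+1/\lambda$. Below, $d$ ranges over the powers of $2$ in $[1/\lambda,2]$. We claim that
$$\|H_x\|^4_{L^{p_\gamma}(V)}\lesssim I_x:=\iint\mathcal D(\omega,\omega')^\gamma\,d\mu_x(\omega)\,d\mu_x(\omega').\tag{2.4}$$
For $\gamma=0$ this follows from (2.3).

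Let $\gamma>0$ and $M=\mu_x(S^{n-1})>0$. Choose $\omega_0$ with $\int\mathcal D(\omega,\omega_0)^\gamma d\mu_x(\omega)\le I_x/M$, and take coordinates in which $\omega_0=e_1$. Put $E_d=\{\omega:d/2<\mathcal D(\omega,e_1)\le d\}$ and $H^d=\Pi_{E_d}H_x$. Then $\mu_x(E_d)\lesssim\min(M,d^{-\gamma}I_x/M)$. We also have
$$\|v_1H^d\|_{L^2(V)}\lesssim d\,\mu_x(E_d)^{1/2}.\tag{2.5}$$

Indeed, (2.5) is trivial for $d>\frac12$. Otherwise $|\eta_1|\sim\lambda$ and $|\eta_i|\lesssim d\lambda$ for $i\ge2$ on the spectrum of $H^d$. Let $G=\partial_1^{-1}H^d$. Then
$$v_1H^d=v\cdot\nabla G-\sum_{i\ge2}v_i\partial_iG,\qquad v\cdot\nabla G=\partial_1^{-1}(H^d+v\cdot\nabla H^d).$$
Now (2.5) follows from (2.3) and $1/\lambda\le d$.

The function $(1+|v_1|/d)^{-1}$ has norm $O(d^{\gamma/4})$ in $L^{4/\gamma}(V)$. By Hölder's inequality, (2.3) and (2.5),
$$\|H_x\|_{L^{p_\gamma}(V)}\lesssim\sum_dd^{\gamma/4}\min\big(M,\,d^{-\gamma}I_x/M\big)^{1/2}\lesssim I_x^{1/4}.$$
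The last sum is geometric on both sides of $d^\gamma=I_x/M^2$. This proves (2.4).

**Step 3: integration in $x$.** For intervals $J,J'$ of length at least $1/\lambda$,
$$\int_Q(1_JF)(\omega,x\cdot\omega)\,(1_{J'}F)(\omega',x\cdot\omega')\,dx\lesssim\frac1{\mathcal D(\omega,\omega')}\int_J\tilde F(\omega,z)\,dz\int_{J'}\tilde F(\omega',z)\,dz.\tag{2.6}$$
To see this when $|\omega\wedge\omega'|\ge1/\lambda$, use $x\cdot\omega$ and $x\cdot\omega'$ as two of the coordinates. Otherwise apply (2.2) to one factor.

Taking $J=J'=\mathbb R$ and using (2.1) proves the lemma for $\gamma=1$.

Now let $\gamma<1$. For each $d$, partition $S^{n-1}\times\mathbb R$ into cells $\mathfrak c$. Each cell is the product of a Voronoi cell of a maximal $d$-separated subset of $S^{n-1}$ and an interval of length $d$. Put
$$N_d(h)=\Big(\sum_{\mathfrak c}\Big(\int_{\mathfrak c}\tilde F\Big)^2\Big)^{1/4}.$$
This is a seminorm in $h$. If $\mathcal D(\omega,\omega')\le d$ and $x\in Q$, then $(\omega',x\cdot\omega')$ lies within $O(d)$ of $\pm(\omega,x\cdot\omega)$. So in the region $d/2<\mathcal D\le d$ each cell interacts with $O(1)$ cells, and (2.6) gives
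$$\int_QI_x\,dx\lesssim\sum_dd^{\gamma-1}N_d(h)^4.\tag{2.7}$$

**Step 4: the mass of a cell.** We show that
$$\int_{\mathfrak c}\tilde F\lesssim\lambda^{-1}d\,\|h\|_\infty^2.\tag{2.8}$$
Fix $(\omega_0,z_0)\in\mathfrak c$ and write $h(y)=\big(1+i\frac{y\cdot\omega_0-z_0}d\big)h_1(y)$. Then $\|h_1\|_2+\|yh_1\|_2\lesssim d^{1/2}\|h\|_\infty$. Use the identity
$$y\cdot\omega_0-z_0=(z-z_0)+y\cdot(\omega_0-\omega)+(y\cdot\omega-z),$$
and integrate by parts in $s$ in the last term. This gives
$$R_kh=\Big(1+i\frac{z-z_0}d\Big)R_kh_1+i\,\frac{\omega_0-\omega}d\cdot R_k(yh_1)+\frac1{\lambda d}R_{\partial_sk}h_1 .$$
All the coefficients are $O(1)$ on $\mathfrak c$, so (2.1) yields (2.8).

By (2.1) and (2.8), the linear map $h\mapsto(1_{\mathfrak c}R_{k_i}h)_{\mathfrak c,i}$ has norm $O(\lambda^{-1/2})$ from $L^2(Q^*)$ to $\ell^2L^2$, and norm $O(\lambda^{-1/2}d^{1/2})$ from $L^\infty(Q^*)$ to $\ell^\infty L^2$. Hence
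$$N_d(h)\lesssim\lambda^{-1/2}\|h\|_2,\qquad N_d(h)\lesssim\lambda^{-1/2}d^{1/4}\|h\|_4 .$$
For $\gamma=0$, insert the second bound in (2.7), which has $O(\log(2+\lambda))$ terms.

For $0<\gamma<1$, the two bounds give $N_d(h)\lesssim\lambda^{-1/2}K(d^{1/4},h)$, where $K$ is the $K$-functional of $(L^2,L^4)$. The right side of (2.7) is then $\lesssim\lambda^{-2}\|h\|^4_{(L^2,L^4)_{1-\gamma,4}}$. This interpolation space is $L^{c,4}$, which contains $L^c$. ∎

*Proof of Proposition 4.* Label each estimate by its triple $(\bar r,\bar p,\bar m)$. By Hölder's inequality on $V$, the middle entry may always be increased.

The operator is uniformly bounded at $(0,0,0)$ and $(1,1,1)$. It is also bounded at $(0,1,1)$, because $\int|h(x+tv)|\,dv=t^{-n}\|h\|_1$. So it is bounded at every point
$$X_0=(a_0,c_0,c_0),\qquad0\le a_0\le c_0\le1 .$$
At $(\frac12,\frac12,\frac12)$ its norm is $O(\lambda^{-1/2})$, because $\int_V|\hat\chi(-v\cdot\xi)|^2dv\lesssim|\xi|^{-1}$. Interpolating with Lemma 5 gives the bound $O(\lambda^{-1/2})$ at
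$$X_1=(a_1,\tfrac12+c_1-a_1,c_1),\qquad\tfrac14\le a_1<c_1\le\tfrac12 .$$
For $c_1=a_1$ it gives the same bound with a logarithm. The logarithm disappears if the middle entry is increased by any positive amount: use Lemma 5 with $c=4$ and small $\gamma>0$.

We now interpolate at $2\sigma X_1+(1-2\sigma)X_0$.

* If $\sigma\le\bar r$, take $X_1=(\frac12,\frac12,\frac12)$. Since $0\le\bar r-\sigma\le\bar m-\sigma\le1-2\sigma$, a suitable $X_0$ produces $(\bar r,\bar m,\bar m)$.
* If $\sigma>\bar r$, take $a_0=0$ and $a_1=\bar r/(2\sigma)\in[\frac14,\frac12)$. Since $\bar r\le\bar m\le1-\sigma$, we can choose $c_0,c_1$ with $2\sigma c_1+(1-2\sigma)c_0=\bar m$, and with $c_1>a_1$ if $\bar m>\bar r$. The middle entry is then $\sigma+\bar m-\bar r\le\bar p$.

A logarithm remains only if $\bar m=\bar r<\sigma=\bar p$, which is the exceptional case. ∎

## 3. The Besov estimates

Let $\phi\in C_c^\infty(V)$, let $h$ have spectrum in $\{|\xi|\sim\Lambda\}$ with $\Lambda\ge1$, and let $\chi\in C_c^\infty(\mathbb R\setminus\{0\})$. For arbitrary exponents $r,p$ and every $N$,
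$$\|\Delta^v_i(\phi\,T_\chi h)\|_{r,p}\lesssim\min(2^i/\Lambda,\Lambda/2^i)^{2N}\max_{|l|\le2N}\|T_{t^l\chi}h\|_{r,p;V}.\tag{3.1}$$
This follows from the Leibniz rule, Bernstein's inequalities in $x$ and $v$, and the identities
$$\partial_v^\mu T_\chi h=\partial_x^\mu T_{t^{|\mu|}\chi}h,\qquad T_\chi h=|D_v|^{2N}|D_x|^{-2N}T_{t^{-2N}\chi}h .$$
For general $\chi\in C_c^\infty(\mathbb R)$, the first identity alone gives (3.1) with the factor $\min(1,\Lambda/2^i)^{2N}$ and with $0\le l\le 2N$.

*Proof of the estimate in Theorem 3.* Assume first that $(r,m,p)$ is not exceptional. Let $\lambda=2^k$ with $k\ge1$, and let $h$ be a Schwartz function. Put
$$Z_j^\chi=\phi(v)\int_0^\infty\chi(t)\,P_\lambda h(x+t2^j\lambda^{-1}v)\,dt,\qquad j\ge0 .$$
Take $\zeta\in C_c^\infty([0,2))$ with $\zeta=1$ on $[0,1]$. Set $\chi_0=\zeta$, and $\chi_j(t)=\zeta(t)-\zeta(2t)$ for $j\ge1$. Integrating $\partial_t[\zeta(2^{-J}\lambda t)P_\lambda h(x+tv)]$ over $t>0$ gives, for every $J\ge0$,
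$$\phi P_\lambda h=-Z_J^{\zeta'}-v\cdot\nabla_x\sum_{j=0}^J\frac{2^j}\lambda Z_j^{\chi_j}.$$
Therefore
$$\langle\Delta_k\rho,h\rangle=-\langle f,Z_J^{\zeta'}\rangle+\sum_{j=0}^J\frac{2^j}\lambda\langle g,Z_j^{\chi_j}\rangle.\tag{3.2}$$

Rescale $x$ by $2^j/\lambda$, and apply Proposition 4 and (3.1) with $\Lambda=2^j$. The rescaling contributes $(2^j/\lambda)^{-\nu}$. So each $Z^\chi_j$ in (3.2) satisfies
$$\|\Delta^v_iZ^\chi_j\|_{r',p'}\lesssim\lambda^\nu\,2^{-j\kappa}\,2^{-N|i-j|}\|h\|_{m'} .$$
For $Z_0^\zeta$ the cutoff does not vanish near $0$, and we argue directly. Each $v$-derivative of $Z_0^\zeta$ is $O\big((|h|*\lambda^n\langle\lambda\cdot\rangle^{-n-1})(x)\big)$, and Young's inequality gives the same bound.

Define
$$f_{k,j}=\sum_{|k'-k|\le1}\ \sum_{i\geq 0}2^{-|i-j|}\,2^{k'a+i\alpha}\|\Delta^x_{k'}\Delta^v_if\|_{r,p},$$
and define $g_{k,j}$ likewise with $b,\beta$. The $\ell^q$ norms of these arrays are bounded by the Besov norms of $f$ and $g$. By (3.2) and duality, $\Delta_k\rho=u_J+\sum_{j=0}^Jw_j$, where
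$$\|u_J\|_m\lesssim\lambda^{\nu-a}2^{-J(\alpha+\kappa)}f_{k,J},\qquad\|w_j\|_m\lesssim\lambda^{\nu-1-b}2^{j(1-\beta-\kappa)}g_{k,j}.\tag{3.3}$$

If $\beta<1-\kappa$, choose $J\ge0$ with $2^{J(1+\alpha-\beta)}\sim\lambda^{1+b-a}$. If $\beta>1-\kappa$, or if $\beta=1-\kappa$ and $q=1$, let $J\to\infty$. In each case
$$2^{ks}\|\Delta_k\rho\|_m\lesssim\|f_{k,\cdot}\|_{\ell^q}+\|g_{k,\cdot}\|_{\ell^q},$$
and we take the $\ell^q$ norm in $k$.

Since $\phi$ is smooth, Bernstein's inequality gives, for all $k\ge0$,
$$\|\Delta_k\rho\|_m\lesssim2^{k\nu}\|\Delta_k\rho\|_r\lesssim2^{k(\nu-a)}f_{k,0}.\tag{3.4}$$
This handles $k=0$.

In the remaining cases, (3.3) holds with $\kappa-\epsilon$ in place of $\kappa$, and the same argument applies. ∎

The functions $u_J$ and $w_j$ do not depend on the exponents. We can therefore also let $f$ and $g$ have different exponents.

**Proposition 6.** *For $i=0,1$, let $1\le r_i\le m_i\le p_i\le\infty$ be non-exceptional, with associated $\nu_i,\kappa_i$, and let $1\le q_i<\infty$. Suppose that $c_0=\alpha+\kappa_0$ and $c_1=1-\beta-\kappa_1$ are positive. Put*
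$$\theta=\frac{c_0}{c_0+c_1},\qquad\frac1m=\frac{1-\theta}{m_0}+\frac\theta{m_1},\qquad\frac1q=\frac{1-\theta}{q_0}+\frac\theta{q_1},$$
*and $s=(1-\theta)(a-\nu_0)+\theta(1+b-\nu_1)$. If $q\le m$ and $\phi\in C_c^\infty$, then*
$$\|\rho-\Delta_0\rho\|_{B^s_{m,q}}\lesssim\|f\|_{B^{a,\alpha}_{r_0,p_0,q_0}}^{1-\theta}\|g\|_{B^{b,\beta}_{r_1,p_1,q_1}}^\theta .$$

*Proof.* Put $u_J=\Delta_k\rho$ for $J<0$, and $u'_J=\Delta_k\rho-u_J$ for all $J\in\mathbb Z$. We have $(L^{m_0},L^{m_1})_{\theta,q}\subset L^m$. So the Lions–Peetre theorem on spaces of means [BL, Theorem 3.12.1] gives
$$\|\Delta_k\rho\|_m\lesssim\|2^{Jc_0}u_J\|_{\ell^{q_0}L^{m_0}}^{1-\theta}\,\|2^{-Jc_1}u'_J\|^\theta_{\ell^{q_1}L^{m_1}} .$$
By (3.3) and (3.4), the right side is $\lesssim2^{-ks}\|f_{k,\cdot}\|_{\ell^{q_0}}^{1-\theta}\|g_{k,\cdot}\|_{\ell^{q_1}}^\theta$. Apply Hölder's inequality in $k$. ∎

## 4. The estimate in Theorem 1

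Suppose first that $m=p$. Then $\sigma=\sigma_*$. Since $L^r_xL^p_v\subset B^{0,0}_{r,p,\infty}$, we may apply Theorem 3 to $f\phi$, with a smooth cutoff equal to $1$ on $\operatorname{supp}\phi$. This gives (1.1) for $s<\min(1,\kappa)-\nu$, which suffices. (If $\kappa=0$, then $r=m$ and $s_*=0$, and the claim is trivial.)

From now on $m<p$. Then $r<\infty$ and $\sigma_*>0$. Put
$$\gamma=\frac1r-\frac1p=\bar p-\bar r>0,\qquad\tau=\Big(\frac1r+\frac1{2p'}-1\Big)_+=\Big(\frac{\bar p}2-\bar r\Big)_+\le\frac\gamma2 .$$
Fix $0<\theta<\theta_*$. By the definition of $\theta_*$, there are $\varsigma>0$ and $\epsilon_0>0$ with
$$\theta-\nu<\varsigma,\qquad\varsigma+\epsilon_0\le\min\{\sigma_*,\ \bar p-\theta\tau\}.\tag{4.1}$$

Write $x=(t,y)\in\mathbb R\times\mathbb R^{n-1}$, and let $U=[-1,1]^{n-1}$. We prove the following time-dependent statement.

**Proposition 7.** *If $f,g\in L^r_xL^p_u$ satisfy $(\partial_t+u\cdot\nabla_y)f=g$ on $\mathbb R^n\times U$, then for every $\lambda>0$,*
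$$\Big\|P_\lambda\int_Uf\,du\Big\|_m\lesssim\lambda^{\nu-\theta}\|f\|_{r,p}^{1-\theta}\|g\|_{r,p}^\theta .$$

*Proposition 7 implies (1.1).* Split velocity space into $2n$ cones congruent to $\{z(1,u):z>0,\ u\in U\}$. For dyadic $\varepsilon\lesssim1$, put
$$f_\varepsilon(x,u)=\int_\varepsilon^{2\varepsilon}(f\phi)(x,z(1,u))\,z^{n-1}dz,\qquad g_\varepsilon(x,u)=\int_\varepsilon^{2\varepsilon}(g\phi)(x,z(1,u))\,z^{n-2}dz .$$
This pair solves the equation of Proposition 7. By Hölder's inequality, $\|f_\varepsilon\|_{r,p}\lesssim\varepsilon^{n\bar p}\|f\|_{r,p}$ and $\|g_\varepsilon\|_{r,p}\lesssim\varepsilon^{n\bar p-1}\|g\|_{r,p}$. The resulting factors $\varepsilon^{n\bar p-\theta}$ are summable, because
$$\theta<\nu+\sigma_*\le\bar p+(n-1)(\bar m-\bar r)\le n\bar p .$$
Choose $\theta>s+\nu$ and sum over $\lambda=2^k$. Bernstein's inequality handles $\Delta_0\rho$. ∎

### 4.1 Estimates on the space of lines

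A line is a pair $\ell=(y,u)\in\mathbb R^{n-1}\times U$. Write $w_\ell(t)=w(t,y+tu)$ and $f_\ell(t)=f(t,y+tu,u)$. Let
$$\Omega=[0,1)^{n-1}\times U,\qquad X_Jw(\ell)=\int_Jw_\ell\,dt,\qquad X=X_{[0,9]} .$$
For $\Lambda\ge1$, define
$$Wh(\ell)=\sup_{I\subset[0,9]}|X_IP_\Lambda h(\ell)|,$$
where the supremum is over intervals. The symbol $\lessapprox$ allows a factor $C_\epsilon\Lambda^\epsilon$, for every $\epsilon>0$. Call two intervals $J,J'\subset[0,9]$ *separated* if their distance is at least $1$.

**Lemma 8.**

(a) $\int_\Omega(Wh)^2\lessapprox\Lambda^{-1}\|h\|_2^2$.

(b) $\int_\Omega(Wh)^2|Xw|^2\lessapprox\Lambda^{-1}\|h\|_\infty^2\|w\|_2^2$.

(c) *If $J,J'$ are separated and $w,w'\ge0$, then* $\int_\Omega Xw'\cdot\min(X_Jw,X_{J'}w)\lesssim\|w'\|_1\|w\|_1$.

*Proof.* (a) The functions $1_I$ are uniformly bounded in $H^{(1-\epsilon)/2}(\mathbb R)$. So $Wh(\ell)\lesssim\|(P_\Lambda h)_\ell\|_{H^{-(1-\epsilon)/2}}$. Let $U'\subset U$ be a cube of side $d\ge1/\Lambda$. By Plancherel's theorem,
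$$\int_{U'}\!\int(Wh)^2dy\,du\lesssim\|h\|_2^2\sup_{|(\xi_0,\xi)|\sim\Lambda}\int_{U'}\langle\xi_0+u\cdot\xi\rangle^{-1+\epsilon}du\lesssim d^{n-1}(d\Lambda)^{-1+\epsilon}\|h\|_2^2.\tag{4.2}$$
The last step holds because either $|\xi|\sim\Lambda$, or $|\xi_0+u\cdot\xi|\sim\Lambda$ throughout $U$. Taking $U'=U$ gives (a).

(b) We first show that every dyadic cube $S\subset\Omega$ of side $d\le1$ satisfies
$$\int_S(Wh)^2\lessapprox|S|\min\{1,(d\Lambda)^{-1}\}\|h\|_\infty^2.\tag{4.3}$$
This is trivial for $d<1/\Lambda$. Otherwise, the segments $0\le t\le 9$ of the lines in $S$ lie in a tube of width $O(d)$. The part of $h$ at distance greater than $\Lambda^\epsilon d$ from this tube contributes $O(\Lambda^{-1}\|h\|_\infty)$ to $Wh$. The rest of $h$ has squared $L^2$ norm $\lesssim\Lambda^{n\epsilon}d^{n-1}\|h\|_\infty^2$, and (4.2) applies to it.

We may assume that $w$ is supported in $0\le t\le9$. Let $w_i=\Delta^y_iw$. As a function of $(y,u)\in\mathbb R^{2n-2}$, $Xw_i$ has spectrum in a ball of radius $O(2^i)$. Let $\varphi(u)$ be a band-limited Schwartz function with $\varphi\ge1$ on $U$. Then
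$$\|\varphi Xw_i\|_2^2=C\iint|\varphi(u)|^2|\widehat{w_i}(-u\cdot\xi,\xi)|^2du\,d\xi\lesssim2^{-i}\|w\|_2^2 .$$
For $i\ge1$, integrate first in the component of $u$ along $\xi$. For $i=0$, use Cauchy–Schwarz in $t$.

The Plancherel–Pólya inequality for band-limited functions now gives
$$\sum_S|S|\sup_S|Xw_i|^2\lesssim2^{-i}\|w\|_2^2,$$
where $S\subset\Omega$ runs over the dyadic cubes of side $2^{-i}$. Combining this with (4.3),
$$\|Wh\cdot Xw_i\|_{L^2(\Omega)}\lessapprox\min\{2^{-i},\Lambda^{-1}\}^{1/2}\|h\|_\infty\|w\|_2 .$$
Sum over $i\ge0$.

(c) Each $t\in[0,9]$ has distance at least $\frac12$ from $J$ or from $J'$. Bound the minimum by the integral over $t'$ in that interval. The map $(y,u)\mapsto(y+tu,y+t'u)$ has Jacobian $|t-t'|^{n-1}\gtrsim1$, and (c) follows. ∎

**Lemma 9.** *Let $\mathcal L\subset\Omega$ be measurable and $0<K_1\le K_2\le1$. Suppose there are $w_1,w_2\ge0$ and separated intervals $J,J'$ such that*
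$$\|w_1\|_1\lesssim K_1,\qquad\|w_2\|_2^2\lesssim K_2,\qquad X_Jw_1,\ X_{J'}w_1,\ Xw_2\gtrsim1\ \text{ on }\mathcal L .$$
*Then*
$$\|Wh\|_{L^{p'}(\mathcal L)}\lessapprox\Lambda^{-\varsigma}K_1^{2\theta\tau+\epsilon_0}K_2^{\gamma-2\theta\tau}\|h\|_{m'} .$$

*Proof.* Lemma 8(c) with $w=w'=w_1$ gives $|\mathcal L|\lesssim K_1^2$. By Lemma 8 and $Wh\le X|P_\Lambda h|$, the map $h\mapsto1_{\mathcal L}Wh$ obeys the following bounds, in the sense of $\lessapprox$.

| $L^\infty\to L^\infty$ | $L^2\to L^2$ | $L^\infty\to L^2$ | $L^1\to L^1$ |
|---|---|---|---|
| $1$ | $\Lambda^{-1/2}$ | $\Lambda^{-1/2}K_2^{1/2}$ | $K_1$ |

Linearize the supremum by a measurable choice of $I$. We then interpolate and apply Hölder's inequality on $\mathcal L$. Note that (4.1) gives $2\bar p-\bar m-\varsigma\ge\gamma+\epsilon_0$.

If $\bar m\ge\varsigma$, use the weights $(1-\bar m-\varsigma,\ 2\varsigma,\ 0,\ \bar m-\varsigma)$. The $L^{m'}\to L^{m'}$ norm is $\lessapprox\Lambda^{-\varsigma}K_1^{\bar m-\varsigma}$. So the $L^{m'}\to L^{p'}$ norm is $\lessapprox\Lambda^{-\varsigma}K_1^{2\bar p-\bar m-\varsigma}$.

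If $\bar m<\varsigma$, use the weights $(1-2\varsigma,\ 2\bar m,\ 2\varsigma-2\bar m,\ 0)$. The $L^{m'}\to L^{1/\varsigma}$ norm is $\lessapprox\Lambda^{-\varsigma}K_2^{\varsigma-\bar m}$. So the $L^{m'}\to L^{p'}$ norm is $\lessapprox\Lambda^{-\varsigma}K_1^{2(\bar p-\varsigma)}K_2^{\varsigma-\bar m}$.

In both cases the exponent of $K_1$ is at least $2\theta\tau+\epsilon_0$, and the exponents of $K_1$ and $K_2$ add up to at least $\gamma+\epsilon_0$. Since $K_1\le K_2\le1$, the lemma follows. ∎

### 4.2 Functions that are large at two ends

Let $Q=[0,9]\times[-10,10]^{n-1}$. For arbitrary functions $f,g$ on $Q\times U$ and $\ell\in\Omega$, put
$$A_f(\ell)=\operatorname*{ess\,inf}_{[1,4]}|f_\ell|,\qquad A_g(\ell)=\min\Big\{\int_0^1|g_\ell|,\ \int_4^9|g_\ell|\Big\}.$$

**Lemma 10.** *With the norms of $f$ and $g$ taken over $Q\times U$,*
$$\int_\Omega A_f^{1-\theta}A_g^\theta\;Wh\lessapprox\Lambda^{-\varsigma}\|f\|_{r,p}^{1-\theta}\|g\|_{r,p}^\theta\,\|\langle x\rangle^{-n-1}h\|_{m'} .$$

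*Proof.* Normalize $\|f\|_{r,p}=\|g\|_{r,p}=1$. Then $\int_\Omega A_f^{1-\theta}A_g^\theta\lesssim1$. The part of $h$ outside a large ball contributes $O(\Lambda^{-1}\|\langle x\rangle^{-n-1}h\|_{m'})$ to $Wh$. So it suffices to prove the bound with $\|h\|_{m'}$ on the right.

Let $k=\min(2,\bar p/\gamma)\in[1,2]$, so that $(2-k)\gamma=2\tau$. Define functions of $x$ by
$$w=1_Q\big(1+\|g(x,\cdot)\|_p\big)^{r/k},\qquad\tilde w=1_Q\big(1+\|f(x,\cdot)\|_p\big)^{r/2}.$$
Then $\|w\|_k\lesssim1$ and $\|\tilde w\|_2\lesssim1$. Write $g=g^\flat w^{k\gamma}$ and $f=f^\flat\tilde w^{2\gamma}$. Since $r\gamma=1-r/p$, both $g^\flat$ and $f^\flat$ have norm $O(1)$ in $L^p(Q\times U)$. Put
$$\eta(\ell)=\min(X_{[0,1]}w,\,X_{[4,9]}w)\ge1,\qquad\tilde\eta(\ell)=\min(X_{[1,2]}\tilde w,\,X_{[3,4]}\tilde w)\ge1 .$$
Hölder's inequality on each line gives
$$A_g\lesssim\|g^\flat_\ell\|_{L^p[0,9]}\,\eta^{k\gamma},\qquad A_f\le\|f^\flat_\ell\|_{L^p[0,9]}\,\tilde\eta^{2\gamma}.$$
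The first bound uses $\frac1p+k\gamma\le1$. For the second, bound the infimum by the $L^c$ quasi-norm on $[1,2]$ or on $[3,4]$, where $\frac1c=\frac1p+2\gamma$. By Hölder's inequality on $\Omega$, it remains to prove
$$\big\|\eta^{k\gamma\theta}\tilde\eta^{2\gamma(1-\theta)}Wh\big\|_{L^{p'}(\Omega)}\lessapprox\Lambda^{-\varsigma}\|h\|_{m'}.\tag{4.4}$$

Partition $\Omega$, up to a null set, according to the dyadic numbers $H,\tilde H\ge1$ for which $H\le\eta<2H$ and $\tilde H\le\tilde\eta<2\tilde H$. We construct two sets of weights for Lemma 9.

*Weights from $f$.* We may take $w_1=(\tilde w/\tilde H)^2$, by Cauchy–Schwarz, and $w_2=\tilde w/\tilde H$. Then $\|w_1\|_1=\|w_2\|_2^2\lesssim\tilde H^{-2}$.

*Weights from $g$, when $k>1$.* Subdivide further according to the least dyadic $\mu\ge1$ for which $X(w1_{w\le\mu})(\ell)\ge H/2$. Then $H\le18\mu$. Also $X(w1_{w\le\mu/2})(\ell)<H/2$; for $\mu=1$ this holds because $w\ge1$ on $Q$. So we may take $w_1=H^{-1}w1_{w>\mu/2}$ and $w_2=H^{-1}w1_{w\le\mu}$. These satisfy
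$$\|w_1\|_1\lesssim K_1':=\mu^{1-k}H^{-1},\qquad\|w_2\|_2^2\lesssim K_2':=18\mu^{2-k}H^{-2}.$$
Moreover $K_1'\le K_2'$ and $(K_1')^{2-k}(K_2')^{k-1}\sim H^{-k}$.

*Weights from $g$, when $k=1$.* Do not subdivide. Take $w_1=w/H$ and $K_1'=H^{-1}$, and put $K_2'=\infty$.

On each piece $\mathcal L$, Lemma 9 therefore applies with $K_i=\min(K_i',\tilde H^{-2})$. We have
$$K_1^{2\theta\tau}K_2^{\gamma-2\theta\tau}=\big(K_1^{2-k}K_2^{k-1}\big)^{\gamma\theta}K_2^{\gamma(1-\theta)}\lesssim H^{-k\gamma\theta}\tilde H^{-2\gamma(1-\theta)}.$$
So $\mathcal L$ contributes $\lessapprox\Lambda^{-\varsigma}K_1^{\epsilon_0}\|h\|_{m'}$ to (4.4). Since $K_1\le(K_1')^{1/2}\tilde H^{-1}$, these contributions are summable over all the pieces. ∎

### 4.3 Proof of Proposition 7

By scaling we may take $\lambda=1$. We may assume that $f$ is real. Since $f,g\in L^r(\mathbb R^n\times U)$, almost every line satisfies $f_\ell\in W^{1,r}(\mathbb R)$ and $f_\ell'=g_\ell$. In particular $f_\ell$ is continuous and tends to $0$ at infinity.

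Let $h$ be a Schwartz function and $H_\ell=(P_1h)_\ell$. We claim that
$$\frac12\Big|\int f_\ell H_\ell\Big|\le\int|H_\ell(t)|\Big(\int_{t-4}^t|g_\ell|\Big)dt+\sum_{j\ge0}\sum_{i\in\mathbb Z}A_{j,i}(\ell)\sup_{I\subset2^j[i,i+9]}\Big|\int_IH_\ell\Big|,\tag{4.5}$$
where
$$A_{j,i}(\ell)=\min\Big\{\int_{2^j[i,i+1]}|g_\ell|,\ \int_{2^j[i+4,i+9]}|g_\ell|,\ \inf_{2^j[i+1,i+4]}|f_\ell|\Big\}.$$

The positive and negative parts of $f_\ell$ are treated alike. Write
$$\int(f_\ell)_+H_\ell=\int_0^\infty\sum_I\Big(\int_IH_\ell\Big)dz,$$
where $I=(t_-,t_+)$ runs over the components of $\{f_\ell>z\}$. These are bounded, and $f_\ell(t_\pm)=z$. Recall that $|f_\ell(J)|\le\int_J|g_\ell|$ for every interval $J$.

If $|I|<4$ and $t\in I$, then $z\in f_\ell([t-4,t])$. So these components contribute at most the first term of (4.5).

Every other component has a unique type $(j,i)$, defined by $2^{j+2}\le|I|<2^{j+3}$ and $t_-\in2^j[i,i+1)$. For each $z$ there is at most one component of a given type. If there is one, then
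$$z\in f_\ell(2^j[i,i+1])\cap f_\ell(2^j[i+4,i+9]),\qquad0<z\le\inf_{2^j[i+1,i+4]}f_\ell .$$
The set of such $z$ has measure at most $A_{j,i}(\ell)$. This proves (4.5).

Now integrate (4.5) over all lines, using $\langle P_1\int f\,du,h\rangle=\iint f_\ell H_\ell\,dt\,d\ell$. By Young's inequality, the first term contributes
$$\lesssim\iint|g(x,u)|\,\big(|h|*\langle\cdot\rangle^{-n-1}\big)(x)\,dx\,du\lesssim\|g\|_{r,p}\|h\|_{m'} .$$

Fix $j$ and put $\Lambda=2^j$. Pass to the functions $f(\Lambda x,u)$, $\Lambda g(\Lambda x,u)$ and $h(\Lambda x)$, so that $P_1$ becomes $P_\Lambda$. For each $i$, split the lines according to the unit cube $z'+[0,1)^{n-1}$, $z'\in\mathbb Z^{n-1}$, that they cross at time $i$. Since $\min(A_f,A_g)\le A_f^{1-\theta}A_g^\theta$, each piece is bounded by Lemma 10, translated by $(i,z')\in\mathbb Z^n$.

We sum the pieces by Hölder's inequality. The local norms of $f$ and $g$ lie in $\ell^r$, and the weighted norms of $h$ lie in $\ell^{m'}\subset\ell^{r'}$. Undoing the scaling gives the factor $\Lambda^{n-n/r-n/m'+\theta}=\Lambda^{\theta-\nu}$. So scale $j$ contributes at most
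$$C_\epsilon\,2^{j(\theta-\nu-\varsigma+\epsilon)}\|f\|_{r,p}^{1-\theta}\|g\|_{r,p}^\theta\|h\|_{m'} .$$
By (4.1) this is summable in $j$. Hence
$$\Big\|P_1\int f\,du\Big\|_m\lesssim\|g\|_{r,p}+\|f\|_{r,p}^{1-\theta}\|g\|_{r,p}^\theta .$$
This proves the proposition when $\|g\|_{r,p}\le\|f\|_{r,p}$. Otherwise use Bernstein's inequality, which bounds the left side by $C\|f\|_{r,p}$. ∎

## 5. Optimality

Let $0\ne\phi\in C_c^\infty$. After applying the same rotation and dilation to $x$ and $v$, we may assume that $\phi$ does not vanish on a small closed ball $V$ centred at $e_1$.

### 5.1 The conditions $s\le\sigma_*$ and $s\le1-\nu$

In this subsection $r,p,m\in[1,\infty]$ are arbitrary. Take $0\le\Phi\in C_c^\infty(V)$ with $\Phi(e_1)>0$, and $\zeta\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$. For a Schwartz function $h$, the pair
$$f=\frac\Phi\phi\,T_\zeta h,\qquad g=-\frac\Phi\phi\,T_{\zeta'}h$$
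solves the transport equation. Its average satisfies $\hat\rho=M\hat h$, where $M(\xi)=\int\zeta(t)\hat\Phi(-t\xi)\,dt$. As $\Lambda\to\infty$,
$$\Lambda M(\Lambda\xi)\to\frac{2\pi}{|\xi|}\int_{\xi^\perp}\Phi\qquad\text{in }C^\infty_{\rm loc}(\mathbb R^n\setminus\{0\}).$$
The limit is positive near $e_2$. So there are a small ball $B$ centred at $e_2$ and a number $\Lambda_0\geq2$ such that $\|\rho\|_m\gtrsim\Lambda^{-1}\|h\|_m$ whenever $\operatorname{supp}\hat h\subset\Lambda B$ and $\Lambda\ge\Lambda_0$.

We use three functions $h$ with spectrum in $\Lambda B$. Let $c>0$ be small and fixed, and enlarge $\Lambda_0$ as needed. Let $\Psi\neq0$ be a band-limited Schwartz function. In the bounds below, $v\in V$ and $\chi\in C_c^\infty(\mathbb R)$ is arbitrary.

1. Let $h=e^{i\Lambda x_2}\Psi(c\Lambda x_1,x_2,\dots,x_n)$. Then $\|h\|_m\sim\Lambda^{-1/m}$. Since $v_1\sim1$, we have $|T_\chi h|\lesssim\Lambda^{-1}\langle x\rangle^{-N}$.

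2. Let $h=e^{i\Lambda x_2}\Psi(x_1,c\Lambda x_2,x_3,\dots,x_n)$. Then $\|h\|_m\sim\Lambda^{-1/m}$. On $\operatorname{supp}\hat h$ we have $\xi_2\sim\Lambda$ and $v\cdot\xi=v_2\xi_2+O(1)$. So there the multiplier $\hat\chi(-v\cdot\xi)$ and all its derivatives in $(\xi_1,\xi_2/\Lambda,\xi_3,\dots)$ are $O(\langle\Lambda v_2\rangle^{-N})$. Hence $|T_\chi h|\lesssim(\langle\Lambda v_2\rangle\langle\Lambda x_2\rangle\langle x\rangle)^{-N}$, and $\|T_\chi h\|_{r,p;V}\lesssim\Lambda^{-1/r-1/p}$.

3. Let $h=\varphi(D/\Lambda)(e^{i\Lambda x_2}h_0)$, where $h_0=e^{ic\Lambda x_1^2}\Psi_0$, $0\neq\Psi_0\in C_c^\infty$, $\varphi\in C_c^\infty(B)$ and $\varphi(e_2)=1$. We have $\|h-e^{i\Lambda x_2}h_0\|_m\lesssim\Lambda^{-1}\|\nabla h_0\|_m\lesssim c+\Lambda^{-1}$, so $\|h\|_m\sim1$. The operator $\varphi(D/\Lambda)$ commutes with $T_\chi$ and is bounded on mixed-norm spaces. Van der Corput's lemma therefore gives $\|T_\chi h\|_{r,p;V}\lesssim\Lambda^{-1/2}$.

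In these examples $\|T_\chi h\|_{r,p;V}\lesssim\Lambda^{\sigma'-1}\|h\|_m$, with $\sigma'=\frac1m$, $\frac1{r'}+\frac1m-\frac1p$ and $\frac12$ respectively. After normalization, one of them satisfies
$$\|T_\chi h\|_{r,p;V}\lesssim_\chi1,\qquad\|\rho\|_m\gtrsim\Lambda^{-\sigma_*}.$$
By (3.1) and the remark following it,
$$\|\Delta_j^vf\|_{r,p}\lesssim\min(1,\Lambda/2^j)^N,\qquad\|\Delta^v_jg\|_{r,p}\lesssim\min(2^j/\Lambda,\Lambda/2^j)^N .$$

For $L>0$, the pair $f(x/L,v)$, $L^{-1}g(x/L,v)$ is again a solution. Take $L=\Lambda/\lambda$, so that its $x$-frequency is $\sim\lambda$. Let $\alpha\ge0$. If the estimate of Theorem 3 holds with an exponent $s'$ in place of $s$, then
$$\lambda^{s'+\nu}\Lambda^{-\nu-\sigma_*}\lesssim\lambda^a\Lambda^\alpha\log\Lambda+\lambda^{1+b}\Lambda^{\beta-1}\qquad(\lambda\ge1,\ \Lambda\ge\Lambda_0).\tag{5.1}$$
Suppose $\sigma=\sigma_*$. Take $\Lambda=\Lambda_0$ if $\beta\ge1-\kappa$, and $\Lambda=\Lambda_0\lambda^{(1+b-a)/(1+\alpha-\beta)}$ otherwise. Letting $\lambda\to\infty$ gives $s'\le s$. This completes the proof of Theorem 3.

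In the same way, (1.1) implies (5.1) with $s'=s$ and $a=b=\alpha=\beta=0$. Taking $\Lambda=\Lambda_0$ and $\Lambda=\lambda$ shows that $s\le1-\nu$ and $s\le\sigma_*$ are necessary for (1.1).

### 5.2 The third condition

It remains to treat the case in which the third entry in $\theta_*$ is strictly the smallest. Then $\tau>0$, since otherwise that entry is at least $\nu+\bar p\geq\nu+\sigma_*$. Moreover
$$s_*=\frac{\bar p-\nu\tau}{1+\tau}=\bar p-\theta_*\tau\in(0,\tfrac12).$$
So it suffices to show that (1.1) with $0<s<1$ forces $s\le s_*$.

Write $x=(t,y,x'')$ and $v=z(1,u,u'')$, with $y,u\in\mathbb R$. The variables $x'',u''$ are absent if $n=2$. Fix a small $c>0$, let $\varepsilon\to0$, and put
$$\delta=\varepsilon^2,\qquad Y=\bigcup_{0\le j\le c/\varepsilon}[j\varepsilon,j\varepsilon+\delta],\qquad\chi(t)=\min\Big\{1,\frac t\varepsilon,\frac{1-t}\varepsilon\Big\}_+ .$$
Let $y_0=y-tu$ and $y_1=y+(1-t)u$ be the positions at times $0$ and $1$. Define
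$$f=\frac{\chi(t)}{\phi(v)}\;e^{iy_0/\delta}\,1_{[0,\varepsilon]}(y_0)\,1_Y(y_1)\;1_{\{|x''-tu''|\le2,\ |u''|\le c,\ |z-1|\le c\}} .$$
The velocity support of $f$ lies in $V$. Every factor except $\chi$ is constant along characteristics. So $g$ is given by the same formula with $z\chi'$ in place of $\chi$.

**The norms of $f$ and $g$.** For each $t$, the support in $(y,u)$ has measure $\varepsilon|Y|\lesssim\delta$. Hence $\|f\|_{r,p}\lesssim\|f\|_{p,p}\lesssim\delta^{1/p}$ and $\|g\|_{p,p}\lesssim\varepsilon^{-1}(\varepsilon\delta)^{1/p}$.

We have $y=(1-t)y_0+ty_1$. So on the support of $g$, either $t\le\varepsilon$ and $|y|\lesssim\varepsilon$, or $t\ge1-\varepsilon$ and $y\in tY+[0,\delta]$. The $x$-support of $g$ therefore has measure $O(\delta)$. By Hölder's inequality,
$$\|g\|_{r,p}\lesssim\delta^{1/r-1/p}\|g\|_{p,p}\lesssim\delta^{1/p+\tau}.$$

**The average.** Let $\frac35\le t\le\frac23$, $|x''|\le1$ and $y\in tj\varepsilon+[\frac\varepsilon{10},\frac\varepsilon4]$, where $0\le j\le c/\varepsilon$. These points form a set of measure $\gtrsim1$. For $y_1\in Y$, the condition $y_0=\frac{y-ty_1}{1-t}\in[0,\varepsilon]$ then holds exactly when $y_1\in[j\varepsilon,j\varepsilon+\delta]$. Using $y_1$ in place of $u$ as the variable of integration,
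$$\rho(x)=\frac C{1-t}\exp\Big(\frac{iy}{(1-t)\delta}\Big)\int_{j\varepsilon}^{j\varepsilon+\delta}\exp\Big(\frac{-ity_1}{(1-t)\delta}\Big)dy_1,$$
with a constant $C>0$. Here $\frac t{1-t}\in[\frac32,2]$ and $\frac1{1-t}\in[\frac52,3]$. It follows that $\|\rho(\cdot+\delta e_2)-\rho\|_m\gtrsim\delta$.

**Conclusion.** Dilate as in §5.1 with $L=\delta^\tau$. The new density and the new source both have norm $\lesssim L^{n/r}\delta^{1/p}$. For $0<s<1$ we have $\|\rho(\cdot+\xi)-\rho\|_m\lesssim|\xi|^s\|\rho\|_{B^s_{m,\infty}}$ for every translation $\xi$. So (1.1) implies
$$(L\delta)^{-s}L^{n/m}\delta\lesssim L^{n/r}\delta^{1/p},\qquad\text{that is,}\qquad\delta^{\,\bar p-\nu\tau-s(1+\tau)}\lesssim1 .$$
Letting $\delta\to0$ gives $s\le s_*$. This completes the proof of Theorem 1. ∎

### 5.3 Proof of Corollary 2

Suppose that (1.1) holds for all $s<\frac12$. Add $N$ disjointly supported translates of one smooth, compactly supported solution with $\rho\ne0$. This gives $N^{1/m}\lesssim N^{1/r}$, so $r\le m$. By §5.1 we have $\sigma_*\ge\frac12$, that is, $m\le2$ and $\frac1r+\frac1p\le\frac12+\frac1m$.

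So the first two conditions of the corollary are necessary. They imply $r\le m\le2\le p$ and $\sigma_*=\frac12$, and Theorem 1 applies. The last two conditions then say exactly that $s_*=\frac12$. ∎
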